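\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}

\title{Collapse of sphere products in the binormal flow:\\ a linear motion on a finite clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binormal (or skew-mean-curvature) flow moves a codimension 2 membrane by its mean curvature vector turned through a right angle. Khesin and Yang showed that products of round spheres stay products under this flow and may collapse in finite time. We give a short proof of their theorem: after a change of time the motion is linear, and the collapse time is the integral of one exponential. An elementary estimate shows that no other solution has the same initial membrane, so the general uniqueness theory is not needed.

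In the new time the Willmore energy is strictly convex, and hence is not conserved. We also obtain both generalized Da Rios equations of Khesin and Yang, with two signs corrected, from one commutator.
\end{abstract}

\tableofcontents

\section{Introduction}

In the localized induction approximation, a thin vortex tube in an ideal 3D fluid is a curve whose velocity is its curvature times its binormal. The same approximation in $\R^{n+2}$ leads to the binormal, or skew-mean-curvature, flow of $n$-dimensional vortex membranes \cite{Sh,Kh}. This flow also arises from the Gross--Pitaevskii equation \cite{Jer}, and as the Hamiltonian flow of the volume functional \cite{HaVi}.

Unlike closed filaments, smooth closed membranes can have a finite life span. This is the main result of Khesin and Yang \cite{KY}: a product of round spheres $\Sp^m\times\Sp^l$ evolves through such products, and it collapses if $0<m<l$. (See \cite{Yang} for the relation of this motion to point vortices of the lake equation.) Their proof finds the velocity of a product, reduces the flow to a nonlinear system for the two radii, and integrates it by passing to a single first order equation, with separate answers for $m=l$ and $m\ne l$. Below we keep the first step and dispense with the integration. Up to a scalar factor, the velocity is a \emph{linear} vector field in the ambient space. Absorbing this factor into time, as in Sundman's regularization in celestial mechanics, we read off the solution and its life span for all $m$ and $l$ at once, see Theorem \ref{thm:main}.

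\smallskip

The second simplification concerns the claim that a product \emph{must} remain a product. This is a uniqueness statement for a quasilinear equation of Schr\"odinger type, and it is left implicit in \cite{KY}. It follows from the later theorem of Song \cite[Section 3]{Song}, whose proof compares the Gauss maps, metrics, connections, second fundamental forms and their derivatives for two solutions, using parallel transport in the Grassmannian. Huang and Tataru \cite[Section 4]{HT2} approach uniqueness through difference bounds modelled on the linearized equation. For sphere products we replace this theory with a half-page argument involving only tangent planes, see Proposition \ref{prop:unique}. Its idea, to control the volume minus the integral of a test form, is due to Jerrard and Smets \cite{JerSm} for curves, and it rests on an identity of Jerrard \cite{Jer}. The new point is that sphere products foliate an open set, and the volume form of the leaves is a test form that needs neither a cutoff nor any dependence on time.

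\smallskip

Finally, sphere products were used in \cite{KY} to disprove the conservation of the Willmore energy, which had been conjectured in \cite{KhMM} in connection with the Hasimoto transform \cite{Hasi}. In Section \ref{sec:willmore} this follows from convexity of the exponential. The Appendix, which is not used in the other proofs, contains a brief derivation of the generalized Da Rios equations of \cite{KY}.

\section{Binormal flows of membranes}

\subsection{The skew-mean-curvature equation}

A \emph{membrane} is an immersion of a closed oriented manifold $\Sigma^n$ into $\R^{n+2}$. Let $e_1,\dots,e_n$ be a positive orthonormal tangent frame, and let $\mu$ be the volume form of $\R^{n+2}$. The rotation $J$ by $\pi/2$ in the normal planes is fixed by
\begin{equation}\label{eq:J}
\mu(\xi,\eta,e_1,\dots,e_n)=(J\xi^\perp,\eta).
\end{equation}
The mean curvature vector $H$ is the trace of the second fundamental form. Equivalently, writing $\dv_\Sigma \xi=\sum_j(\partial_{e_j}\xi,e_j)$, it is the normal field such that
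\begin{equation}\label{eq:H}
(H,\xi)=-\dv_\Sigma\xi\qquad\text{for all normal fields }\xi .
\end{equation}

\begin{definition}
A smooth family of membranes $F_t:\Sigma^n\to\R^{n+2}$ moves by the \emph{binormal flow} if
\begin{equation}\label{eq:flow}
\partial_tF=-JH .
\end{equation}
\end{definition}

\subsection{Linear motion and collapse of sphere products}

Let $n=m+l\geq1$, and let $U$ be the set of points $(X,Y)\in\R^{m+1}\times\R^{l+1}$ at which $a=|X|$ and $b=|Y|$ are both positive. It is foliated by the products $\Sp^m(a)\times\Sp^l(b)$. Their unit normals are $\bn_1=(X/a,0)$ and $\bn_2=(0,Y/b)$, and, as in \cite{KY}, we orient them so that $J\bn_1=\bn_2$.

\begin{theorem}[{\cite[Theorem 2.6]{KY}}]\label{thm:main}
The binormal flow takes $\Sp^m(a_0)\times\Sp^l(b_0)\subset\R^{m+l+2}$ through the products $\Sp^m(a(t))\times\Sp^l(b(t))$, whose radii are monotone and satisfy
\begin{equation}\label{eq:ode}
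\dot a=-l/b,\qquad \dot b=m/a .
\end{equation}
If $0<m<l$, the solution ends in a collapse at the finite time $t_*=a_0b_0/(l-m)$, when $a\to0$ and $b\to\infty$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.7]{KY}}]\label{cor:radii}
For $m=l$ the radii are $a=a_0e^{-lt/(a_0b_0)}$ and $b=b_0e^{mt/(a_0b_0)}$. Otherwise
$$
a=a_0\Big(1-\frac{(l-m)t}{a_0b_0}\Big)^{l/(l-m)},\qquad
b=b_0\Big(1-\frac{(l-m)t}{a_0b_0}\Big)^{m/(m-l)}.
$$
\end{corollary}

\begin{proof}[Proof of the theorem and the corollary]
Along a product, the normal fields $(X,0)$ and $(0,Y)$ have divergences $m$ and $l$. So \eqref{eq:H} gives $H=-\frac ma\bn_1-\frac lb\bn_2$, and $-JH$ is the restriction of the ambient field
\begin{equation}\label{eq:u}
u:=-\frac lb\,\bn_1+\frac ma\,\bn_2=\frac1{ab}\,(-lX,\;mY).
\end{equation}
In the time $s$ defined by $dt=ab\,ds$, the flow of $u$ is linear: $(X,Y)\mapsto(e^{-ls}X,e^{ms}Y)$. It takes products to products, and all points of a product share the same clock. Hence it defines a solution $F_t$ of \eqref{eq:flow}, with
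\begin{equation}\label{eq:solution}
a=a_0e^{-ls},\qquad b=b_0e^{ms},\qquad t=a_0b_0\int_0^se^{(m-l)r}\,dr .
\end{equation}
These radii are monotone, and \eqref{eq:ode} lists the components of $u$. For $0<m<l$, letting $s\to\infty$ gives $a\to0$, $b\to\infty$ and $t\to a_0b_0/(l-m)$. The corollary is \eqref{eq:solution} with $s$ eliminated: $s=t/(a_0b_0)$ if $m=l$, and $e^{(m-l)s}=1-(l-m)t/(a_0b_0)$ otherwise.
\end{proof}

\subsection{Uniqueness of the evolution}

The argument above yields everything that the proof in \cite{KY} does. We now show in addition that the flow cannot avoid the collapse by leaving the family of products.

\begin{proposition}\label{prop:unique}
Any solution $G_t$, $t\geq 0$, of \eqref{eq:flow} with $G_0=F_0$ coincides with the solution $F_t$ above while both are defined. In particular, for $0<m<l$ no solution with this initial membrane extends to the time $t_*$.
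\end{proposition}

\begin{proof}
Let $T_0$ be the field of unit tangent $n$-vectors of the products, and let $\Omega=(T_0,\cdot)$ be the dual $n$-form on $U$, so that $\mu=da\wedge db\wedge\Omega$. The form $\Omega/(a^mb^l)$ is closed, being the pull-back of the volume form of $\Sp^m(1)\times\Sp^l(1)$. Therefore
\begin{equation}\label{eq:dOmega}
d\Omega=\Big(\frac ma\,da+\frac lb\,db\Big)\wedge\Omega=-i_u\mu .
\end{equation}
Consider a time interval $[0,t_1]$ on which $G_t(\Sigma)\subset U$. We measure the tilt of the tangent planes $T=e_1\wedge\dots\wedge e_n$ of $G_t$ by
$$
E(t)=\frac12\int_\Sigma|T-T_0|^2\,d\vol=\vol(G_t)-\int_\Sigma G_t^*\Omega .
$$
The volume is constant, because the velocity is orthogonal to $H$. Cartan's formula with \eqref{eq:dOmega}, then \eqref{eq:J}, and then \eqref{eq:H} with the divergence theorem give
\begin{equation}\label{eq:dE}
\dot E=\int_\Sigma\mu(u,-JH,e_1,\dots,e_n)\,d\vol=-\int_\Sigma(u,H)\,d\vol=\int_\Sigma\dv_\Sigma u\;d\vol .
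\end{equation}

At a fixed point of $U$, regard $\dv_\Sigma u=\sum_j(Du\,e_j,e_j)$ as a function of the plane $T$. By \eqref{eq:u}, $Du$ acts on the plane $T_0$ as the traceless matrix $\frac1{ab}\,\mathrm{diag}(-lI_m,mI_l)$, so this function vanishes at $T_0$. Moreover, $Du$ preserves $T_0^\perp$, since $u$ is tangent to the plane spanned by $(X,0)$ and $(0,Y)$. So the differential vanishes at $T_0$ too: tilting the $e_j$ with velocities $\xi_j\in T_0^\perp$ changes the function at the rate $\sum_j\big[(Du\,\xi_j,e_j)+(Du\,e_j,\xi_j)\big]=0$. By Taylor's formula and compactness of the Grassmannian,
$$
|\dv_\Sigma u|\le C\,|T-T_0|^2,
$$
with $C$ uniform on compact subsets of $U$.

Thus $\dot E\le2CE$ and $E(0)=0$, which forces $T=T_0$ on $[0,t_1]$. Then each $G_t$ locally parametrizes an oriented product, so $\partial_tG=u(G)$, and $G_t=F_t$ by uniqueness for ODEs. By continuity, $G_t$ cannot reach the boundary of $U$ while $F_t$ is inside $U$. The last claim holds because $b\to\infty$ as $t\to t_*$.
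\end{proof}

\begin{remark}
Identity \eqref{eq:dOmega} is an instance of Rummler's formula for foliations \cite{Rum}, and \eqref{eq:dE} is an instance of the identity behind the weak binormal flows of \cite{Jer,JerSm}. The proof also gives stability of the tilt: $E(t)\le e^{2Ct}E(0)$ for an arbitrary solution, as long as it stays in a given compact subset of $U$.
\end{remark}

\section{Noninvariance of the Willmore energy}\label{sec:willmore}

For a filament, the integral of the squared curvature is conserved: it is the mass of the Hasimoto wave function. Its analogue for membranes is the following.

\begin{definition}
The \emph{Willmore energy} of a membrane $F$ is $\mathcal W(F)=\int_\Sigma|H|^2\,d\vol$.
\end{definition}

\begin{proposition}[{cf.\ \cite[Proposition 3.6]{KY}}]
Let $m,l\ge1$. For any initial radii, the Willmore energy of the evolving product takes each value at most twice. In particular, it is not an invariant of the binormal flow in any dimension $n\ge2$.
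\end{proposition}

\begin{proof}
By \eqref{eq:solution} the volume, a multiple of $a^mb^l$, is constant, while
$$
|H|^2=\frac{m^2}{a_0^2}\,e^{2ls}+\frac{l^2}{b_0^2}\,e^{-2ms}
$$
is a strictly convex function of $s$.
\end{proof}

\section{Appendix: Da Rios equations for membranes}

The change of $|H|^2$ for an arbitrary membrane is described by a generalization of the equations of Da Rios \cite{DaRi}. In \cite{KY} the first of the two equations is derived from the variation of the second fundamental form, and the computation for the second is omitted. Here both are components of one identity. We use the complex normal frame of Hasimoto \cite{Hasi}, extended to membranes by Gomez \cite{Gom} and by Huang and Tataru \cite[Section 2]{HT1}. The method is theirs; we shorten the computation by aligning the frame with $H$ and taking a trace at the outset.

\begin{definition}
Where $\kappa=|H|$ is nonzero, set $\bn=H/\kappa$ and $\bb=-J\bn$, so that \eqref{eq:flow} reads $\partial_tF=\kappa\bb$. In local coordinates on $\Sigma$, the \emph{torsion form} is $\tau_j=(\partial_j\bn,\bb)$. The \emph{torsion vector field} is $\chi=2\tau^\sharp$.
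\end{definition}

Write the second fundamental form as $A_{jk}=P_{jk}\bn+Q_{jk}\bb$, so that $P$ has trace $\kappa$ and $Q$ is traceless. Indices are raised by the induced metric, and repeated indices are summed.

\begin{theorem}[{cf.\ \cite[Theorems 3.9 and 5.11]{KY}}]
Under the binormal flow, the density $\rho=\kappa^2$ and the torsion form satisfy, wherever $H\neq0$,
\begin{align}
\partial_t\rho+\dv(\rho\chi)&=2\rho\,P^{jk}Q_{jk}=-2(A^{jk},H)(A_{jk},JH),\label{eq:cont}\\
\partial_t\tau_j+\partial_j\Big(|\tau|^2-\frac{\Delta\kappa}{\kappa}\Big)&=\partial_j|Q|^2+P_j^k\,\partial_k\kappa+\kappa\,Q_j^k\tau_k .\label{eq:mom}
\end{align}
\end{theorem}

\begin{proof}
Put $\nu=\bn+i\bb$, $\lambda=P+iQ$, $\tau_t=(\partial_t\bn,\bb)$, and $D_\alpha=\partial_\alpha+i\tau_\alpha$ for $\alpha=j,t$. Then the vectors $D_\alpha\nu$ have no normal part. For $F_k=\partial_kF$ we have
$$
\partial_tF_k=\partial_k(\kappa\bb)=(\partial_k\kappa)\,\bb-\kappa\tau_k\,\bn-\kappa\,Q_k^jF_j .
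$$
Differentiating $(\nu,F_k)=0$ therefore gives $D_j\nu=-\lambda_j^kF_k$ and $D_t\nu=-w^kF_k$, where $w_k=i\,\partial_k\kappa-\kappa\tau_k$. Computing $[D_t,D_j]\nu$ in two ways, we get
\begin{equation}\label{eq:comm}
D_j(w^kF_k)-D_t(\lambda_j^kF_k)=i(\partial_t\tau_j-\partial_j\tau_t)\,\nu .
\end{equation}
Take the coefficient of $F_j$ in \eqref{eq:comm} and sum over $j$. Since $\lambda_j^j=\kappa$, the result is
$$
\partial_t\kappa+i\kappa\tau_t=\dv w+i\tau_jw^j+\kappa\,\lambda^{jk}Q_{jk}.
$$
Its real part, multiplied by $2\kappa$, is \eqref{eq:cont}. Its imaginary part is
\begin{equation}\label{eq:taut}
\tau_t=\frac{\Delta\kappa}{\kappa}-|\tau|^2+|Q|^2 .
\end{equation}
The coefficient of $\bn$ in \eqref{eq:comm} gives $\partial_t\tau_j-\partial_j\tau_t=P_j^k\partial_k\kappa+\kappa Q_j^k\tau_k$. Substituting \eqref{eq:taut}, we obtain \eqref{eq:mom}.
\end{proof}

\begin{remark}
These are the equations in the arXiv version of \cite{KY}, with two signs corrected. First, the coordinate formula for the torsion given there is $(\partial_j\bn,J\bn)$, the negative of ours. Our sign is the Frenet one: for $n=1$ we have $Q=0$, and \eqref{eq:cont} becomes the classical $\partial_t\kappa+2\kappa'\tau+\kappa\tau'=0$. Second, the term $\partial_j|Q|^2$ appears there with a minus sign. Its sign comes from \eqref{eq:taut} and can be checked on $\Sp^1(a)\times\Sp^1(b)$. There $\tau=0$, $\Delta\kappa=0$ and $|Q|^2=2/(a^2+b^2)$, while \eqref{eq:ode} gives directly $\tau_t=(a\dot b-b\dot a)/(a^2+b^2)=2/(a^2+b^2)$.
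\end{remark}

\end{document}
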